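\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Small Solid Angles at Faces of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the smallest solid angle of a simplex can be, when angles
are measured at the faces of a given dimension. We prove that, for all
$0\le k\le d-2$, every non-regular $d$-simplex has a $k$-face whose angle
is smaller than the angle at a $k$-face of the regular simplex. This
settles a conjecture of Akopyan and Karasev. We also obtain the
corresponding extremal properties of the cube and the 120-cell, and a
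sharp Helly theorem for solid angles of convex cones.
\end{abstract}

\section{Introduction}

The sharpness of a convex polytope at one of its faces is measured by the
{\em internal angle}: the fraction of a small ball, centered at a relative
interior point of the face, that lies in the polytope. At a vertex this is
the usual solid angle, and at a face of codimension two it is the dihedral
angle divided by~$2\pi$.

One expects the regular simplex to be the least sharp of all simplices.
Akopyan and Karasev~\cite[Conjecture~2.4]{AK} conjectured that this holds
at faces of every dimension: for each $k\le d-2$, every simplex in $\R^d$
should have a $k$-face whose internal angle is at most that of the regular
simplex. The conjecture divides into three cases:
\begin{itemize}
\item {\it Dihedral angles} ($k=d-2$). This case is known, and is closely
related to Jung's theorem; see Maehara~\cite{Mae}.
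\item {\it Vertex angles} ($k=0$). This case was raised by Karasev,
Kyn\v{c}l, Pat\'ak, Pat\'akov\'a, and Tancer~\cite{KKPPT} in their work on
Pach's selection theorem. They proved a weaker bound by a comparison with
circular cones.
\item {\it Intermediate faces} ($0<k<d-2$). These first occur at the edges
of a four-dimensional simplex, and are our main concern.
\end{itemize}

Akopyan and Karasev proved their conjecture for $d=3$, and for
four-dimensional simplices sufficiently close to the regular one. They
pointed out that averaging the angles cannot work, since a nearly flat
tetrahedron may have a much larger average vertex angle than the regular
tetrahedron.

They also proposed a plan for the general case. The normal cones at the
vertices of a simplex tile space, so one of them is large. One would like
to pass from this cone to a large facet, to repeat until the desired
dimension is reached, and finally to deduce that the dual of the resulting
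cone is small. The last step calls for a simplicial analogue of the
polarity inequality of Gao, Hug, and Schneider~\cite{GHS}. The repeated
step calls for the isoperimetric inequality for spherical simplices, which
is itself a conjecture. The cases available to Akopyan and Karasev were
that of spherical triangles and a local result of B\"ohm for spherical
tetrahedra (see~\cite[Section~4]{AK}), and this is why their results stop
where they do.

Several other old conjectures on the regular simplex have recently been
proved by Mulgund~\cite{Mul} and by Jin, Li, Tan, and Wang~\cite{JLTW}.
Their theorems bound the measure of an intersection of halfspaces from
below, whereas here we need to bound it from above.

In this paper we prove the conjecture for all $d$ and $k$, and show that
the regular simplex is the only extremal one. We follow the outline of
Akopyan and Karasev, but we measure a cone by an algebraic quantity, its
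{\em spread}, in place of its spherical volume. Duality inverts the
spread, and Steiner symmetrization bounds the solid angle in terms of it;
these two facts are enough for vertices. The main work goes into an
isoperimetric inequality for the spread, which we prove by deforming a
positive definite matrix while holding its determinant fixed.

The argument applies to any simple polytope with a given number of
vertices. In particular, it makes global the local results of~\cite{AK} on
the four-dimensional cube and the 120-cell, among convex polytopes, and
extends the first of these to all dimensions. Finally, we use it to find
the exact solid angle that the $m$-wise intersections of a family of
convex cones must exceed to force a common interior point.

\section{The Spread of a Simplicial Cone}

Throughout, $\one$ is the all-ones vector and $J=\one\one^T$. We write
$G_I$ for the principal submatrix of $G$ with index set $I$. A
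{\em correlation matrix} will mean a positive definite matrix with unit
diagonal.

A positive definite $n\times n$ matrix $G$ is the Gram matrix of a basis
$v_1,\ldots,v_n$ of $\R^n$. Let $\beta(G)$ be the solid angle of the cone
generated by this basis, measured as a fraction of the unit ball. The dual
cone $\{\,x\mid v_i\cdot x\ge0\text{ for all }i\,\}$ is generated by the
dual basis, so its solid angle is
$$\alpha(G)=\beta(G^{-1}).$$
A $k$-face of a simple $d$-polytope lies on exactly $d-k$ facets, and its
internal angle is $\alpha(R)$, where $R$ is the Gram matrix of the inward
unit normals of those facets.

Equivalently, $\alpha(R)$ is the probability that a centered Gaussian
vector with covariance $R$ has all coordinates positive. Recall that, by
Plackett's formula~\cite{Pla} (see also Slepian~\cite{Sle}), this function
of a correlation matrix has a strictly positive partial derivative with
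respect to each off-diagonal entry. Since correlation matrices form a
convex set, increasing all the off-diagonal entries strictly
increases~$\alpha$.

For $n\ge2$ and vectors $y$ with positive coordinates, let
$$\Phi_G(y)=y^TGy-2\sum_j\log y_j .$$
This function has a positive definite Hessian, and it tends to infinity
when $y$ tends to infinity or to the boundary of the orthant. It therefore
has a unique minimizer, which depends smoothly on $G$ by the implicit
function theorem. We define the {\em spread} $s(G)$, a continuous function
of $G$, by
\begin{equation}\label{E:spread}
(n-1)\log s(G)=\log\det G+n-\min\Phi_G .
\end{equation}
Call $G$ {\em balanced} if $G\one=\one$. The scaling to a balanced matrix
in the next lemma is classical; see Marshall and Olkin~\cite{MO}.

\begin{lemma}\label{L:basic}
We have $s(DGD)=s(G)$ for every positive diagonal matrix $D$, and $D$ can
be chosen so that $DGD$ is balanced. If $G$ is balanced, then
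$s(G)^{n-1}=\det G$. For every $G$, we have $s(G^{-1})=1/s(G)$.
\end{lemma}

\begin{proof}
Invariance follows from $\Phi_{DGD}(y)=\Phi_G(Dy)+2\log\det D$. The
minimizer of $\Phi_G$ is characterized by the equations $y_j(Gy)_j=1$,
which say that $D=\diag(y)$ makes $DGD$ balanced. If $G$ is already
balanced, the minimizer is $\one$ and the minimum is $n$. The last
assertion follows because the inverse of a balanced matrix is balanced.
\end{proof}

Thus the spread depends only on the cone, and not on the lengths of its
generators. For $-1/(n-1)<\rho<1$, let $E_n(\rho)$ be the $n\times n$
correlation matrix whose off-diagonal entries all equal $\rho$. We call
the corresponding cone {\em regular}; its dual is also regular. The matrix
$E_n(\rho)/(1+(n-1)\rho)$ is balanced, so the spread of this cone is
$$s_n(\rho)=\frac{1-\rho}{1+(n-1)\rho}.$$
Up to congruence there is exactly one regular cone of each spread $s>0$,
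and we denote its solid angle by $b_n(s)$. In this notation,
\begin{equation}\label{E:regular}
\alpha(E_n(\rho))=b_n\bigl(1/s_n(\rho)\bigr).
\end{equation}

We next compare solid angle with spread. The tool is Steiner
symmetrization of a simplex along an edge, which has a long history in
extremal problems of this kind; for non-Euclidean simplices
see~\cite{BL,Bor,Pey}.

\begin{lemma}\label{L:steiner}
The function $b_n$ is continuous and strictly increasing, and tends to
zero as $s\to0$. Every $G$ satisfies $\beta(G)\le b_n(s(G))$, with
equality only if its cone is regular.
\end{lemma}

\begin{proof}
We may assume that $G$ is balanced. The vector $v=\sum v_j$ then satisfies
$v\cdot v_j=1$ and $|v|^2=n$. So the $v_j$ are the vertices of a simplex
$T$ in a hyperplane at distance $1/\sqrt n$ from the apex, and the point
of this hyperplane nearest the apex is the centroid $v/n$ of $T$. Identify
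the hyperplane with $\R^{n-1}$, taking this point as origin. The volume of
$T$ is $\sqrt{n\det G}/(n-1)!$, and by central projection $\beta(G)$ is a
constant, depending only on $n$, times
$$M(T)=\int_T\bigl(1/n+|x|^2\bigr)^{-n/2}\,dx .$$
Conversely, every simplex centered at the origin arises in this way from a
balanced matrix, and regular simplices give regular cones. The assertions
about $b_n$ follow by dilating a regular simplex. It remains to show that,
among simplices of a given volume with centroid at the origin, only the
regular ones maximize~$M$. For $n=2$ there is nothing to prove, so let
$n\ge3$.

If the diameter of such a simplex tends to infinity, its width tends to
zero, and so does its volume inside any fixed ball. As the integrand
vanishes at infinity, $M(T)$ then tends to zero. Hence a maximizer $T$
exists.

Choose an edge of $T$, and use orthogonal coordinates $(x',z)$ with the
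$z$-axis parallel to it. All but two facets contain this edge, so
$$T=\{\,(x',z)\mid x'\in T',\ \ell_1(x')\le z\le\ell_2(x')\,\}$$
for a simplex $T'$ and affine functions $\ell_1,\ell_2$. Subtracting
$(\ell_1+\ell_2)/2$ from $z$ produces a simplex of the same volume, again
with centroid at the origin. On each line parallel to the $z$-axis the
integrand is a strictly decreasing function of $|z|$, so this operation
strictly increases $M$ unless $\ell_1+\ell_2=0$. Therefore
$\ell_1+\ell_2=0$. The hyperplane $z=0$ thus bisects the chosen edge and
contains all the other vertices, at which $\ell_1=\ell_2$. Every other
vertex is then equidistant from the two ends of the edge. Since the edge
was arbitrary, $T$ is regular.
\end{proof}

\section{A Determinant-Preserving Flow}

To reach faces other than vertices, we must delete a generator from a cone
without losing too much spread. In this section we prove the matrix
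inequality that tells us which generator to delete.

Fix a number $g>0$, and two parameters $\kappa$ and $\eps$ satisfying one
of the following conditions:
\begin{enumerate}
\item[(A)] $\kappa=1$ and $\eps=0$.
\item[(B)] $\kappa=0$ and $0<\eps\le\min\{1/2,\,1/g\}$.
\end{enumerate}
These will be used for cones of spread at most one and greater than one,
respectively. For $t<1$ let
$$\psi(t)=-2t-2\log(1-t)+\kappa t^2,\qquad
p(t)=\frac{\psi'(t)}{2}=\frac{t}{1-t}+\kappa t .$$
The function $\psi$ is convex, and has its minimum value zero at $t=0$.

Given a positive definite $n\times n$ matrix $H$, write
$$A=H^{-1},\qquad a_i=A_{ii},\qquad w_i=\sqrt{a_i},\qquad
r_{ij}=\frac{A_{ij}}{w_iw_j},$$
so that $|r_{ij}|<1$ for $i\ne j$. Define
$$c_i=\min\Big\{\,x^THx+\sum_{j\ne i}\psi(x_j)\;\Big|\;
x_i=1,\ x_j<1\text{ for }j\ne i\,\Big\},\qquad
f_i=c_i-\log(a_i+\eps).$$
For the same reasons as with $\Phi_G$, the minimizer is unique and depends
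smoothly on~$H$.

Minimizing a quadratic form over the coordinates outside a set $I$ gives
the Schur complement inequality
\begin{equation}\label{E:schur}
x^THx\ge x_I^T(A_I)^{-1}x_I .
\end{equation}
In particular $c_i\ge1/a_i$. In terms of the strictly increasing function
$\theta(h)=h-\log(1/h+\eps)$, this says that
\begin{equation}\label{E:theta}
f_i\ge\theta(1/a_i),\quad\text{with equality when $H$ is diagonal.}
\end{equation}

Our goal is to show that, if $\det H=g^n$, some $f_i$ is at most the value
$\theta(g)$ that it takes when $H$ is $g$ times the identity. We do so by
moving $H$ according to the differential equation
\begin{equation}\label{E:flow}
\dot H=W^{-1}-\tfrac12(WH+HW),\qquad W=\diag(w_1,\ldots,w_n).
\end{equation}
The right side is a smooth function of $H$, so a positive definite
solution exists for a short time from any positive definite starting point.

\begin{lemma}\label{L:deriv}
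Along the flow~\eqref{E:flow}, $\det H$ is constant, and
\begin{align}
\dot a_i&=-a_i\sum_{j\ne i}w_jr_{ij}^2,\label{E:adot}\\
\dot f_i&=\sum_{j\ne i}w_j\left[\frac{x_j^2}{a_j}
+\frac{a_i}{a_i+\eps}\,r_{ij}^2-(r_{ij}-x_j)\,p(x_j)\right],\label{E:fdot}
\end{align}
where $x$ is the minimizer in the definition of $c_i$.
\end{lemma}

\begin{proof}
The derivative of $\log\det H$ is
$\tr(A\dot H)=\sum a_j/w_j-\sum w_j=0$. Next,
$$\dot A=-A\dot HA=-AW^{-1}A+\tfrac12(AW+WA),$$
whose $i$th diagonal entry is $-a_i\sum_jw_jr_{ij}^2+a_iw_i$. Since
$r_{ii}=1$, this is~\eqref{E:adot}.

Let $z=Hx$. The optimality of $x$ means that $z_j=-p(x_j)$ for $j\ne i$.
Dividing the equation $1=x_i=(Az)_i$ by $w_i$, we find that
$$\frac1{w_i}-w_iz_i=-\sum_{j\ne i}w_jr_{ij}\,p(x_j).$$
Again by optimality, the motion of $x$ contributes nothing to $\dot c_i$,
so
$$\dot c_i=x^T\dot Hx=\sum_j\Big(\frac{x_j^2}{w_j}-w_jx_jz_j\Big)
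=\sum_{j\ne i}w_j\Big(\frac{x_j^2}{a_j}+x_j\,p(x_j)-r_{ij}\,p(x_j)\Big).$$
Subtracting $\dot a_i/(a_i+\eps)$ gives~\eqref{E:fdot}.
\end{proof}

\begin{lemma}\label{L:barrier}
If $f_i\le\theta(g)$, then $\dot f_i\ge0$.
\end{lemma}

\begin{proof}
We show that each bracket in~\eqref{E:fdot} is nonnegative. Fix $j\ne i$,
and abbreviate $t=x_j$ and $r=r_{ij}$.

First assume~(A). It suffices to show that $(r-t)p(t)\le r^2$. Since
$p(t)$ has the sign of $t$, we need only consider $t$ strictly between $0$
and $r$. If $0<t<r$, then $(r-t)/(1-t)\le r$, so
$(r-t)p(t)\le rt+(r-t)t\le r^2$. If $r<t<0$, then $|p(t)|\le2|t|$, so
$(r-t)p(t)\le r^2/2$.

Now assume~(B). By~\eqref{E:theta} and the hypothesis,
$a_i\ge1/g\ge\eps$. Put
$$X=\frac{a_i}{\eps}\ge1,\qquad
q=\frac{a_i}{a_i+\eps}=\frac{X}{X+1}\ge\frac12,$$
and suppose for a contradiction that
\begin{equation}\label{E:bad}
\frac{t^2}{a_j}+qr^2<\frac{t(r-t)}{1-t}.
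\end{equation}
We will deduce that both $x^THx$ and $\psi(t)$ are too large. The right
side of~\eqref{E:bad} is positive, so $t$ lies strictly between $0$ and
$r$. It is also at most $r^2/(4(1-t))$, and as $q\ge1/2$ this forces
$t>1/2$. Thus $1/2<t<r<1$.

It follows that $r^2(1-t)-(r-t)=(1-r)\bigl(t(1+r)-r\bigr)$ is positive.
Hence the right side of~\eqref{E:bad} is less than $tr^2$, and
$t^2/a_j<(t-q)r^2$. In particular $t>q$. Moreover, since
$a_i(t-q)<a_i(1-q)=q\eps\le q/2$, we have
$tw_i/w_j<r\sqrt{q/2}\le r(q/2+1/4)$. Therefore
\begin{equation}\label{E:gap}
r-\frac{tw_i}{w_j}>r\,\frac{X+3}{4(X+1)}\ge r\,\frac{X+1}{4X}.
\end{equation}

Next we show that $r$ is close to one. Dropping the first term
of~\eqref{E:bad} and clearing the denominator gives
$rt(1+qr)>t^2+qr^2\ge2rt\sqrt q$. So $1+qr>2\sqrt q$, or equivalently
$1-r<(1/\sqrt q-1)^2$. In terms of $X\ge1$, this reads
$$\frac1{1-r}>\Big(X+\sqrt{X^2+X}\Big)^2\ge\Big(2X+\frac25\Big)^2,$$
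and consequently
\begin{equation}\label{E:close}
\frac{r^2}{1-r^2}=\frac1{2(1-r)}+\frac1{2(1+r)}-1
>\frac12\Big(2X+\frac25\Big)^2-\frac34>2X^2 .
\end{equation}

Apply~\eqref{E:schur} with $I=\{i,j\}$, and then \eqref{E:gap}
and~\eqref{E:close}, to obtain
$$a_i\,x^THx\ge1+\frac{(r-tw_i/w_j)^2}{1-r^2}
>1+\frac{(X+1)^2}{8}=X+\frac{(X-3)^2}{8}\ge X .$$
Thus $x^THx>1/\eps\ge g$. Finally, $t>q$ gives
$$\psi(t)>\psi(q)=2\log(X+1)-2+\frac2{X+1}
>\log\frac{X+1}2\ge\log\frac{a_i+\eps}{1/g+\eps}.$$
Here the middle inequality follows from $\log4>1$ and from
$\log u+1/u\ge1$ with $u=(X+1)/2$, and the last follows from $1/g\ge\eps$.
The remaining terms of $c_i$ are nonnegative, so these two bounds add up
to $f_i>\theta(g)$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{L:matrix}
If $\det H=g^n$, there is an index $i$ for which
$$ga_i\ge1\qquad\text{and}\qquad c_i-g\le\log\frac{ga_i+g\eps}{1+g\eps}.$$
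\end{lemma}

\begin{proof}
The second inequality says that $f_i\le\theta(g)$, and it implies the
first by~\eqref{E:theta}. Suppose instead that $f_i>\theta(g)$ for all
$i$. Multiplying $H$ by a scalar slightly less than one, we get a matrix
$H_0$ that still has this property and has $\det H_0<g^n$.

Consider the set $S$ of positive definite matrices $H$ with
$$\det H=\det H_0,\qquad \tr H^{-1}\le\tr H_0^{-1},\qquad
f_i\ge\theta(g)\text{ for all }i.$$
The first two conditions keep the eigenvalues away from zero and infinity,
so $S$ is compact. Choose $H\in S$ minimizing $\tr H^{-1}$, and start the
flow there. By Lemma~\ref{L:deriv} the first two conditions are preserved.
So is the third, because by Lemma~\ref{L:barrier} no $f_i$ can decrease
while it is at or below $\theta(g)$. The flow therefore stays in $S$.

By~\eqref{E:adot}, the flow strictly decreases $\tr H^{-1}$ unless $H$ is
diagonal. So our minimizer is diagonal. Then~\eqref{E:theta} gives
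$\theta(H_{ii})=f_i\ge\theta(g)$, and hence $H_{ii}\ge g$ for all $i$.
This contradicts $\det H<g^n$.
\end{proof}

\section{Faces of Simplicial Cones}

We can now prove our substitute for the spherical isoperimetric
inequality: a cone with the same spread as a regular cone has a facet with
at least the spread of that regular cone's facets.

\begin{lemma}\label{L:facet}
Let $n\ge3$ and $-1/n\le\rho<1$, and let $G$ be a positive definite
$n\times n$ matrix with $s(G)=s_n(\rho)$. Then some $(n-1)\times(n-1)$
principal submatrix of $G$ has spread at least $s_{n-1}(\rho)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic} we may assume that $G$ is balanced. Write
$s=s_n(\rho)$; the condition $\rho\ge-1/n$ means that $s\le n+1$. Put
$$\mu=\frac{s-1}{n}\in\Big({-\frac1n},1\Big],\qquad \lambda=1+\mu,\qquad
g=\frac s\lambda,\qquad H=\frac{G+\mu J}{\lambda}.$$
Direct substitution shows that $g=s_{n-1}(\rho)$ and
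$\mu/\lambda=(g-1)/(n-1)$. We have $H\one=g\one$, and $H=G/\lambda$ on the
orthogonal complement of $\one$. Since $\det G=s^{n-1}$, it follows that
$H$ is positive definite, that $\det H=g^n$, and that
$$G^{-1}=\frac1\lambda\Big(H^{-1}+\frac\mu gJ\Big).$$

If $s\le1$, we use the parameters~(A). If $s>1$, we take $\kappa=0$ and
$\eps=\mu/g$. These satisfy~(B), because $0<\mu\le1$ and
$$\eps=\frac{\mu(1+\mu)}{1+n\mu}\le\frac{\mu(1+\mu)}{1+3\mu}\le\frac12 .$$
Let $i$ be the index provided by Lemma~\ref{L:matrix}. In either case,
\begin{equation}\label{E:choice}
c_i-g\le\log\frac{ga_i+\mu}{\lambda}.
\end{equation}
For $s>1$ this is exactly the conclusion of that lemma. For $s\le1$ the
lemma gives the bound $\log(ga_i)$, which is at least as strong because
$ga_i\ge1$ and $\mu\le0$.

Let $G'$ be obtained by deleting row and column $i$ from $G$. Then
\begin{equation}\label{E:minor}
\det G'=(G^{-1})_{ii}\det G=\frac{s^{n-1}}{g}\cdot\frac{ga_i+\mu}{\lambda}.
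\end{equation}
To bound $\min\Phi_{G'}$, let $x$ be the minimizer defining $c_i$, and put
$y=(\one-x)/\sqrt\lambda$. The $i$th coordinate of $y$ is zero and the
others are positive. With $\delta=\sum_{j\ne i}x_j$ we compute
\begin{align*}
y^TGy&=(\one-x)^TH(\one-x)-\frac{g-1}{n-1}\,(n-1-\delta)^2\\
&=n-1-g+x^THx-2\delta+\frac{1-g}{n-1}\,\delta^2 .
\end{align*}
The last term is at most $\kappa\sum_{j\ne i}x_j^2$: if $s>1$ it is
nonpositive, and if $s\le1$ this is the Cauchy--Schwarz inequality.
Evaluating $\Phi_{G'}$ at the nonzero coordinates of $y$ therefore gives
$$\min\Phi_{G'}\le n-1-g+c_i+(n-1)\log\lambda .$$
Combining this with \eqref{E:spread}, \eqref{E:minor},
and~\eqref{E:choice}, we conclude that
$$(n-2)\log s(G')\ge(n-2)\log g+\log\frac{ga_i+\mu}{\lambda}+g-c_i
\ge(n-2)\log g ,$$
as required.
\end{proof}

The facet found in this way may have a spread too large for
Lemma~\ref{L:facet} to be applied to it again. We get around this by
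narrowing the cone between steps, which only enlarges the angles we are
trying to bound.

\begin{lemma}\label{L:chain}
Let $n\ge2$ and $-1/n\le\rho<1$, and let $R$ be an $n\times n$ correlation
matrix with $s(R)\ge s_n(\rho)$. Then there are index sets
$I_2\subset I_3\subset\cdots\subset I_n$, with $|I_m|=m$, such that
$$\alpha(R_{I_m})\le\alpha(E_m(\rho))\qquad\text{for }2\le m\le n .$$
If $s(R)>s_n(\rho)$, the sets can be chosen so that all these inequalities
are strict.
\end{lemma}

\begin{proof}
Suppose first that $s(R)>s_n(\rho)$, and consider the correlation matrices
$R(t)=(1-t)R+tJ$ for $0\le t<1$. For $t$ near one all entries are
positive, so $\Phi_{R(t)}(y)\ge\sum(y_j^2-2\log y_j)\ge n$ and
$s(R(t))^{n-1}\le\det R(t)$. This determinant tends to zero as $t\to1$, so
$s(R(t))=s_n(\rho)$ for some $t>0$. Every off-diagonal entry of $R(t)$
exceeds that of $R$, and hence $\alpha(R_I)<\alpha(R(t)_I)$ whenever
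$|I|\ge2$. Thus, for each $n$, it suffices to treat the case
$s(R)=s_n(\rho)$.

In that case, Lemmas~\ref{L:basic} and~\ref{L:steiner} together
with~\eqref{E:regular} give
$$\alpha(R)=\beta(R^{-1})\le b_n\bigl(1/s_n(\rho)\bigr)=\alpha(E_n(\rho)),$$
which is the inequality for $m=n$. If $n=2$ we are done. Otherwise
Lemma~\ref{L:facet} supplies a set $I_{n-1}$ with
$s(R_{I_{n-1}})\ge s_{n-1}(\rho)$. Since $\rho>-1/(n-1)$, the remaining
inequalities follow by induction on~$n$.
\end{proof}

\section{Angles of Simple Polytopes}

Let $d\ge2$ and $N\ge d+1$. We compare a polytope having $N$ vertices with
the regular cone that occupies a $1/N$ fraction of space. That is, we
define $\rho=\rho(d,N)$ by
$$b_d(s_d(\rho))=1/N .$$
The normal cones of the regular simplex show that $\rho(d,d+1)=-1/d$. By
Lemma~\ref{L:steiner}, it follows that $\rho(d,N)$ exists, is unique, and
lies in $[-1/d,1)$ for every $N\ge d+1$.

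\begin{theorem}\label{T:simple}
Let $P$ be a simple convex $d$-polytope with at most $N$ vertices, and let
$\rho=\rho(d,N)$. Then one of the following holds:
\begin{enumerate}
\item Every dihedral angle of $P$ equals $\arccos(-\rho)$, and for
$0\le k\le d-2$ every $k$-face has internal angle $\alpha(E_{d-k}(\rho))$.
\item There are faces $F_0\subset F_1\subset\cdots\subset F_{d-2}$ of $P$
such that $F_k$ has dimension $k$ and internal angle strictly less than
$\alpha(E_{d-k}(\rho))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each vertex $v$, let $R^v$ be the Gram matrix of the inward unit
normals of the $d$ facets at $v$. As in~\cite{AK}, we start from the fact
that the normal cones tile $\R^d$, so that $\sum_v\beta(R^v)=1$.

If $s(R^v)>s_d(\rho)$ for some $v$, apply Lemma~\ref{L:chain} to $R^v$,
and let $F_k$ be the intersection of the facets indexed by $I_{d-k}$. This
gives the second alternative.

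Otherwise, Lemma~\ref{L:steiner} gives $\beta(R^v)\le b_d(s(R^v))\le1/N$
for every $v$. At most $N$ such numbers sum to one, so equality holds
throughout. Every normal cone is then regular, with spread $s_d(\rho)$. So
$R^v=E_d(\rho)$ for all $v$, which gives the first alternative.
\end{proof}

The bound is attained whenever there is a simple regular polytope with $N$
vertices, since its normal cones are regular and congruent. We list these
cases for $d\ge3$.

\begin{description}
\item[Simplices.]
For $N=d+1$ we have $\rho=-1/d$. The facet normals determine a simplex up
to translation and scaling, so the first alternative holds only for the
regular simplex.

\item[Cubes.]
For $N=2^d$ we have $\rho=0$. Every simple convex $d$-polytope with at
most $2^d$ vertices therefore has, for each $k\le d-2$, a $k$-face of
internal angle at most $2^{k-d}$. There is a strictly smaller angle unless
all dihedral angles are right.

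\item[The dodecahedron and the 120-cell.]
These correspond to $(d,N)=(3,20)$ and $(4,600)$. In particular, among
simple convex $4$-polytopes with at most $600$ vertices, the regular
120-cell maximizes the minimum angle at vertices, at edges, and at
two-dimensional faces. The result for the dodecahedron is already
in~\cite{AK}.
\end{description}

The first of these cases is the conjecture of Akopyan and Karasev.

\begin{theorem}\label{T:simplex}
For all $0\le k\le d-2$, every $d$-simplex has a $k$-face whose internal
angle is at most the internal angle of the regular $d$-simplex at a
$k$-face. Unless the simplex is regular, some $k$-face has a strictly
smaller angle.
\end{theorem}

\section{A Helly Theorem for Solid Angles}

By Helly's theorem (see~\cite{DGK}), a finite family of convex sets in
$\R^d$ has a common point provided that every $d+1$ or fewer of its
members do. For cones, Theorem~\ref{T:simplex} lets us test smaller
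subfamilies, if we ask that their intersections be large.

\begin{theorem}\label{T:helly}
Let $2\le m\le d$, and consider a finite family of convex cones in $\R^d$
with apex at the origin. If every $m$ or fewer of the cones intersect in a
solid angle greater than $\alpha(E_m(-1/d))$, then all the cones have a
common interior point. The word ``greater'' cannot be weakened to allow
equality.
\end{theorem}

\begin{proof}
Suppose that the interiors, which are nonempty, have no common point. By
Helly's theorem the same is true of some subfamily $K_1,\ldots,K_l$ with
$l\le d+1$. The product of these $l$ interiors is an open convex set in
$(\R^d)^l$ that misses the diagonal subspace, so it lies on one side of a
hyperplane containing that subspace. This gives vectors $u_1,\ldots,u_l$,
not all zero, with $\sum u_i=0$ and $u_i\cdot x\ge0$ for all $x\in K_i$.

Discard the zero vectors, and split one of the others into equal parts so
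that exactly $d+1$ vectors remain. An arbitrarily small perturbation,
keeping their sum zero, makes them span $\R^d$. They are then the inward
normals of the simplex defined by the inequalities $u_i\cdot x\ge-1$. By
Theorem~\ref{T:simplex} with $k=d-m$, some $m$ of the halfspaces
$u_i\cdot x\ge0$ intersect in a solid angle of at most
$\alpha(E_m(-1/d))$. By continuity this also holds for the unperturbed
vectors. But the intersection of those halfspaces contains an intersection
of at most $m$ of our cones, a contradiction.

For sharpness, take the $d+1$ halfspaces $u_i\cdot x\ge0$, where the $u_i$
are the unit normals of a regular simplex. They meet only at the origin,
and any $m$ of them intersect in a solid angle of exactly
$\alpha(E_m(-1/d))$.
\end{proof}

Since $\alpha(E_m(-1/d))<\alpha(E_m(0))=2^{-m}$, a solid angle of at least
$2^{-m}$ suffices in every dimension $d\ge m$.

\section{Conclusions}

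We have shown that the regular simplex uniquely maximizes the minimum
internal angle over the faces of any one dimension up to $d-2$, and have
given the analogous bound for simple polytopes with any number of
vertices. Our proof avoids the isoperimetric conjecture for spherical
simplices~\cite[Conjecture~2.3]{AK} and does not settle it, because the
spread bounds solid angles only from above. We also do not know whether
Lemma~\ref{L:facet} extends to $-1/(n-1)<\rho<-1/n$, a range that does not
arise for Euclidean polytopes but would give the corresponding theorem for
all spherical simplices with a given polar volume. Finally,
Theorem~\ref{T:simple} can be attained only when regular cones tile space,
and it would be interesting to find the best bound for other numbers of
vertices.

\end{document}
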